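\documentclass[a4paper,11pt]{article}
\pdfoutput=1
\usepackage{jcappub}

\title{\boldmath The dark force beyond the SdS$_w$ ansatz and its limits in the Milky Way}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
Whether dark energy can be probed inside a galaxy depends on the force that it exerts there. Zhang and Zhang derived this dark force from the SdS$_w$ metric and obtained $w=-0.82\pm0.01$ from the Milky Way rotation curve. Their force law assumes staticity, spherical symmetry and a special radial stress, and its amplitude is set by hand. This work dispenses with all four. We keep only conservation, the relation $p=w\rho$ for the mean pressure, and the null energy condition (reversed for phantom models). From these we derive an exact scaling law for the source of the force, valid for time-dependent dark energy without symmetry in a curved spacetime. In the stationary weak-field limit with $-1\le w<-2/3$, the logarithmic slope of the enclosed repulsive mass lies between $-3w$ and $3w/(3w+2)$. Every profile in this range occurs, and SdS$_w$ is its lower end. The force at radius $r$ therefore exceeds its homogeneous value by at most $(R/r)^{3(1+w)}$, where $R$ is any larger radius enclosing the cosmological mean density. An exact solution attains this limit. Furthermore, we determine all values of $w$ compatible with a given force profile. Finally, for any $-4/3\le w\le-2/3$, the absence of net repulsion at the edge of the Local Group limits the dark force at 200~kpc to about one sixth of the fitted one.
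}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}

Dark energy (DE) was introduced to account for the acceleration of the universe~\cite{Riess,Perlmutter}. Its pressure $p$ and density $\rho$ define the equation-of-state (EoS) parameter
\begin{equation}
w=p/\rho\,,
\end{equation}
which equals $-1$ for a cosmological constant (CC). Nearly everything known about $w$ comes from cosmology, so a measurement inside a bound system would be a valuable check.

Such a measurement needs a law for the local repulsion, or dark force. For the CC the law is known, and it has been used to bound $\Lambda$ with rotation curves~\cite{HoHsu,SPARC} and with the Local Group (LG)~\cite{BDE}. For other values of $w$, one often adopts Kiselev's metric~\cite{Kiselev}, called SdS$_w$ in~\cite{HeZhang,Zhang}. It changes the squared rotation velocity by
\begin{equation}\label{eq:sds}
\Delta_wV^2=-|3w+1|\left(\frac{r_{\rm o}}{r}\right)^{3w+1},
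\end{equation}
where $r_{\rm o}$ is a free length. Zhang and Zhang~\cite{ZZ} defined $w$ through the trace of the stress, so that it has the same meaning in a galaxy as in cosmology. They then set $r_{\rm o}=\sqrt{6/\Lambda}$, interpreted a drop in the Milky Way (MW) rotation curve at $100$--$200$~kpc by equation~\eqref{eq:sds}, and found $w=-0.82\pm0.01$.

However, equation~\eqref{eq:sds} does not follow from the value of $w$. It describes a static, spherical source whose radial pressure is $-\rho$. For $w\neq-1$, this source is neither a perfect fluid nor ordinary quintessence~\cite{Visser,Boonserm}. A light quintessence field, by contrast, stays almost homogeneous in bound systems~\cite{MSS}. These results concern particular models. They leave open which forces are possible for a given $w$ when the stress is arbitrary, and how their amplitude is tied to the cosmological density.

In this work, we answer both questions. We derive a scaling law for any conserved DE whose null energy has a definite sign, and show that equation~\eqref{eq:sds} is one end of a range that the law determines completely. We then connect the force to cosmology through an optimal inequality, which replaces the choice of $r_{\rm o}$. Finally, we apply the results to the MW. They exclude the fitted force however the DE is arranged beyond the last data point. The method descends from the monotonicity formulae of geometric analysis~\cite{Allard,Price,AS}, as explained in appendix~\ref{App:D}.

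\section{Theoretical analysis}

\subsection{Dark energy and the dark force}\label{setting}

We use $G=c=1$ and the signature $(-,+,+,+)$. Slice the spacetime by a time function $t$, with unit normal $u$, lapse $N$ and spatial metric $\gamma_{\mu\nu}=g_{\mu\nu}+u_\mu u_\nu$. The energy-momentum tensor of DE is
\begin{equation}
T^{\mu\nu}=\rho\,u^\mu u^\nu+u^\mu j^\nu+j^\mu u^\nu+S^{\mu\nu},\qquad p\equiv\tfrac13\,{\rm Tr}\,S\,,
\end{equation}
where the flux $j$ and the stress $S$ are spatial. The mean pressure $p$ is defined as in~\cite{ZZ}. We make three assumptions.
\begin{itemize}
\item[(A1)] $T^{\mu\nu}$ is locally integrable and $\nabla_\mu T^{\mu\nu}=0$ in the sense of distributions.
\item[(A2)] $\rho\ge0$ and $p=w\rho$, with a constant $w<-1/3$.
\item[(A3)] For every null vector $l$, one has $T(l,l)\ge0$ if $w\ge-1$, and $T(l,l)\le0$ if $w<-1$.
\end{itemize}
The SdS$_w$ source satisfies all three. The null energy condition in (A3) also holds for scalar fields with a positive kinetic term and any potential, and for solids and defect networks~\cite{BS} whose tensions do not exceed their density. Its reverse holds for phantom scalars. The constancy of $w$ will be relaxed in section~\ref{range}.

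It is convenient to write
\begin{equation}
k=-3w>1\,,\qquad q=3(1+w)=3-k\,,\qquad P=S+\rho\,\gamma\,,
\end{equation}
so that ${\rm Tr}\,P=q\rho$. For a spatial unit vector $n$, we have $T(u\pm n,u\pm n)=P(n,n)\mp2\,j\cdot n$. By (A3), $P$ is therefore semidefinite with the sign of $q$, and
\begin{equation}\label{eq:nec}
2\,|j\cdot n|\le|P(n,n)|\le|q|\,\rho\,.
\end{equation}

Let $r$ be a radial function on each slice, vanishing at the galactic center, and let $B_r$ be the ball that it defines. We call
\begin{equation}\label{eq:mu}
\mu(t,r)=-\int_{B_r}(\rho+3p)\,N\,{\rm d}V
\end{equation}
the \emph{repulsive mass}. In a static spacetime, $-\mu$ is the DE part of the Tolman mass. In a weak field, the DE potential is defined as in~\cite{ZZ} by $\nabla^2\Phi_w=4\pi(\rho+3p)$. By Gauss's theorem, the average of $r\,\partial_r\Phi_w$ over a sphere is
\begin{equation}\label{eq:dv}
\Delta_wV^2(r)=-\frac{\mu(r)}{r}\,.
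\end{equation}
This is the quantity that enters a spherical analysis of halo tracers, whether or not the DE is spherical. Equation~\eqref{eq:sds} corresponds to $\mu=(k-1)\,r_{\rm o}^{1-k}\,r^k$.

\subsection{The scaling law}\label{law}

Denote the spatial gradient by $D$, and assume that $Dr\neq0$ away from the center. Define the radial direction $e$ and the dilation field $X$, assumed to be Lipschitz, by
\begin{equation}
e=\frac{Dr}{|Dr|}\,,\qquad X=\frac{r\,e}{|Dr|}\,,\qquad \nabla_{(\mu}X_{\nu)}=\gamma_{\mu\nu}+\pi_{\mu\nu}\,.
\end{equation}
The last equation defines $\pi$. Let $\|\pi\|$ be the largest of $|\pi(u,u)|$, $|\pi(u,n)|$ and $|\pi(n,n)|$ over spatial unit vectors $n$.

If DE depends on time, energy can cross a sphere, and we have to compare spacetime regions rather than balls. Choose a Lipschitz function $\ell(t)$, with $0<\ell\le1$ on a finite interval and $\ell=0$ at both ends. Set
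\begin{equation}
\sigma=\frac{r}{\ell(t)}\,,\qquad U_s=\{\sigma<s\}\,,\qquad \beta=-\frac{u^\mu\nabla_\mu\sigma}{|D\sigma|}\,.
\end{equation}
Thus $U_s$ is a ball that opens to radius $s\ell(t)$ and closes again, and $\beta$ is the velocity of its surface relative to $u$. We work in $0<s\le R$ and choose $\ell$ so that
\begin{equation}\label{eq:v}
|\beta|\le v\le2\quad\hbox{in }U_R\,.
\end{equation}
The surface is not material, so its speed may exceed one. The time-integrated energy and repulsive mass are
\begin{equation}
E(s)=\int_{U_s}\rho\;{\rm d}^4V,\qquad {\cal M}(s)=\int\mu\big(t,s\ell(t)\big)\,{\rm d}t=(k-1)\,E(s)\,.
\end{equation}
We measure the effect of curvature by a number $\epsilon$ such that
\begin{equation}\label{eq:eps}
\int_{U_s}\rho\,\|\pi\|\,{\rm d}^4V\le\epsilon\,E(s)\qquad\hbox{for all }s\le R\,.
\end{equation}

As an example, take ${\rm d}s^2=-N^2{\rm d}t^2+\psi^2{\rm d}\vec x^{\,2}$ with arbitrary $N(t,\vec x)$ and $\psi(t,\vec x)$, and let $r=a(t)|\vec x|$. Then $X=x^i\partial_i$, and with $H=\dot a/a$,
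\begin{equation}\label{eq:example}
\pi(u,u)=-X(\ln N)\,,\quad \pi(n,n)=X(\ln\psi)\,,\quad\pi(u,n)=0\,,\quad \beta=\frac{\psi\,\sigma}{aN}\,(\dot\ell-H\ell)\,.
\end{equation}
Hence $\epsilon=0$ in a flat Robertson-Walker (RW) universe with any expansion history. In the smoothed potential $\Phi$ of a galaxy, $\epsilon$ is of the order of $r\,\partial_r\Phi\sim10^{-6}$.

Now contract the conservation law with $X$. As shown in appendix~\ref{App:A}, this gives the virial identity
\begin{equation}\label{eq:virial}
-\int_{U_s}T^{\mu\nu}\nabla_\mu X_\nu\,{\rm d}^4V=s\,\frac{\rm d}{{\rm d}s}\int_{U_s}\Big[\rho-P(e,e)+\beta\,j\cdot e\Big]{\rm d}^4V
\end{equation}
for almost every $s$. We evaluate its two sides in turn.

On the left, $T^{\mu\nu}\gamma_{\mu\nu}=3p=-k\rho$, while
\begin{equation}
T^{\mu\nu}\pi_{\mu\nu}=\rho\,\pi(u,u)+2\,\pi(u,j)+P^{\mu\nu}\pi_{\mu\nu}-\rho\,\gamma^{\mu\nu}\pi_{\mu\nu}\,.
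\end{equation}
By~\eqref{eq:nec} and the definiteness of $P$, these four terms are bounded in modulus by $\rho\|\pi\|$ times $1$, $|q|$, $|q|$ and $3$, respectively. The left side of~\eqref{eq:virial} is therefore $(k+\delta)E$, with $|\delta(s)|\le\delta_0\equiv(4+2|q|)\,\epsilon$.

On the right, equations~\eqref{eq:nec} and~\eqref{eq:v} give $|\beta\,j\cdot e|\le\frac v2|P(e,e)|\le|P(e,e)|$. The combination $P(e,e)-\beta\,j\cdot e$ thus has the sign of $q$, and its modulus is at most $(1+v/2)|q|\rho$. It follows that
\begin{equation}
\frac{\rm d}{{\rm d}s}\int_{U_s}\big[P(e,e)-\beta\,j\cdot e\big]{\rm d}^4V=q\,\theta(s)\,E'(s)
\end{equation}
for some $\theta$ between $0$ and $1+v/2$.

Combining the two sides and multiplying by $k-1$, we obtain our main result. \emph{Any DE obeying (A1)--(A3) satisfies}
\begin{equation}\label{eq:main}
\boxed{\;\big(1-q\,\theta\big)\,s\,{\cal M}'(s)=(k+\delta)\,{\cal M}(s)\,,\qquad 0\le\theta\le1+\frac v2\,,\quad|\delta|\le\delta_0\,.\;}
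\end{equation}
We have used no symmetry, no field equation for DE and no expansion in its inhomogeneity. Apart from the small term $\delta$, all the model dependence is contained in the bounded function $\theta$.

\subsection{The range of the dark force}\label{range}

Assume $\delta_0<k$. Since ${\cal M}'\ge0$, equation~\eqref{eq:main} gives $s{\cal M}'\ge\nu_0{\cal M}$, where
\begin{equation}\label{eq:nu0}
\nu_0=k-\delta_0\quad(w\ge-1)\,,\qquad \nu_0=\frac{k-\delta_0}{1+|q|(1+v/2)}\quad(w<-1)\,.
\end{equation}
Hence $s^{-\nu_0}{\cal M}$ is non-decreasing, and
\begin{equation}\label{eq:mono}
{\cal M}(s)\le\left(\frac sR\right)^{\nu_0}{\cal M}(R)\,.
\end{equation}
In the same way, ${\cal M}(s)\ge(s/R)^{\nu_1}{\cal M}(R)$. Here $\nu_1=(k+\delta_0)/[1-q(1+v/2)]$ if $0\le q(1+v/2)<1$, and $\nu_1=k+\delta_0$ if $w<-1$. So DE near $w=-1$ can be neither strongly concentrated in a galaxy nor strongly expelled from it.

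To compare fixed radii, let $\ell=1$ for $|t|\le\tau$, and let it fall linearly to zero at $|t|=\tau+L$. By~\eqref{eq:example}, $v\simeq R/L+|H|R$. Since $\mu$ is non-negative and grows with radius, equation~\eqref{eq:mono} yields
\begin{equation}\label{eq:timeavg}
\langle\mu(r)\rangle_\tau\le\left(1+\frac L\tau\right)\left(\frac rR\right)^{\nu_0}\langle\mu(R)\rangle_{\tau+L}\,,
\end{equation}
where $\langle\cdot\rangle_\tau$ is the average over $|t|\le\tau$. For $w\ge-1$ and $|H|R\ll1$ we may take $L=R$. Orbits in the outer halo respond to the force averaged over about $1$~Gyr, whereas light crosses $1$~Mpc in about $3$~Myr. Time dependence then costs less than one percent for $R=1$~Mpc.

The EoS parameter may also vary in space and time. Suppose that the null energy condition holds and that $-1\le w\le w_+<-1/3$, and put $k=-3w_+$. The local value of $q$ is then between $0$ and $2$. The left side of~\eqref{eq:virial} is at least $(k-8\epsilon)E$, and the right side is at most $sE'$. Since $(k-1)E\le{\cal M}\le2E$, we find
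\begin{equation}\label{eq:variable}
{\cal M}(s)\le\frac{2}{k-1}\left(\frac sR\right)^{k-8\epsilon}{\cal M}(R)\,.
\end{equation}

Now return to constant $w$, and consider stationary DE in the weak-field limit $\epsilon=0$. We can take $\ell\equiv1$ on a unit time interval, because the contributions of the two end slices cancel. Then $v=0$, and wherever $\mu>0$,
\begin{equation}\label{eq:slope}
\nu\equiv\frac{{\rm d}\ln\mu}{{\rm d}\ln r}=\frac{-3w}{1-3(1+w)\,\theta}\,,\qquad0\le\theta\le1\,.
\end{equation}
Here $\theta$ is the radial fraction of ${\rm Tr}\,P$ on the sphere of radius $r$. A perfect fluid at rest has $\theta=1/3$, so that $\nu=3$ for every $w$. The full range is
\begin{equation}\label{eq:band}
\begin{array}{ll}
k\le\nu\,, & \quad-\frac23\le w<-\frac13\,,\\[1.5mm]
k\le\nu\le k/(k-2)\,, & \quad-1\le w<-\frac23\,,\\[1.5mm]
k/(k-2)\le\nu\le k\,, & \quad w<-1\,.
\end{array}
\end{equation}
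At $w=-1$ it shrinks to the CC value $\nu=3$. A bound on the force at individual points, rather than on its spherical average, is given in appendix~\ref{App:C}.

\subsection{The SdS$_w$ profile and its alternatives}\label{converse}

We remain in the stationary weak-field limit. For $w\neq-1$, the slope equals $k$ throughout a shell if and only if $P(e,e)=0$ there. As $P$ is semidefinite, this means $Pe=0$, or $S^{ij}x_j=-\rho\,x^i$. Conservation gives $\partial_i(S^{ij}x_j)={\rm Tr}\,S=-k\rho$, and therefore
\begin{equation}
3\rho+r\,\partial_r\rho=k\rho\,,\qquad\rho=h(e)\,r^{-3(1+w)}\,.
\end{equation}
If the angular function $h$ is constant, this is the SdS$_w$ density. Thus equation~\eqref{eq:sds} is the case in which the radial tension equals the density. For $w>-1$, it is the most centrally concentrated force that (A1)--(A3) allow.

Conversely, every profile in the range~\eqref{eq:band} occurs. Let $\mu(r)$ be positive and locally absolutely continuous, with a slope $\nu(r)$ in that range. Define a spherical source with $j=0$ and with radial and tangential pressures $p_r$ and $p_t$ by
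\begin{equation}\label{eq:construct}
\rho=\frac{\mu'}{4\pi(k-1)\,r^2}\,,\qquad p_r=-\frac{k\,\mu}{4\pi(k-1)\,r^3}\,,\qquad p_t=-\frac{k\rho+p_r}{2}\,.
\end{equation}
Then (A2) holds by construction, and the repulsive mass is $\mu$. We also have $(r^3p_r)'=-kr^2\rho=r^2(p_r+2p_t)$, which is the conservation law. There is no point source at the center, since $\nu\ge\nu_0>1$ implies $r^2p_r\to0$. Finally,
\begin{equation}\label{eq:signs}
\rho+p_r=\rho\left(1-\frac k\nu\right),\qquad\rho+p_t=\frac\rho2\left(2-k+\frac k\nu\right).
\end{equation}
Both have the sign required by (A3) precisely when~\eqref{eq:band} holds. The range therefore cannot be narrowed.

This settles what a rotation curve can say about $w$. Suppose that the dark force is known at all radii, and that its slope has essential bounds $1<\nu_-\le\nu_+<\infty$. Solving the sign conditions~\eqref{eq:signs} for $k$, we find that the force is produced by some DE obeying (A1)--(A3) \emph{if and only if}
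\begin{equation}\label{eq:identified}
-\frac13\min\left\{\nu_-\,,\frac{2\nu_+}{\nu_+-1}\right\}\le w<-\frac13\qquad\hbox{or}\qquad w\le-\frac13\max\left\{\nu_+\,,\frac{2\nu_-}{\nu_--1}\right\}.
\end{equation}
A departure from $\nu=3$ thus excludes an interval around $w=-1$, and it excludes nothing else. This conclusion needs neither $r_{\rm o}$ nor any cosmological input.

\subsection{Connection with cosmology}\label{cosmo}

Let $\rho_w$ be the cosmological DE density, and define $r_\Lambda$ by $r_\Lambda^{-2}=4\pi\rho_w/3$. For the CC, $r_\Lambda=\sqrt{6/\Lambda}$. Let $b(R)$ be the mean DE density in $B_R$ divided by $\rho_w$, so that $\mu(R)=(k-1)\,b(R)\,R^3/r_\Lambda^2$. For $w\ge-1$ and $r\le R$, equations~\eqref{eq:dv} and~\eqref{eq:band} give
\begin{equation}\label{eq:enhance}
|\Delta_wV^2(r)|\le b(R)\left(\frac Rr\right)^{3(1+w)}\times|3w+1|\,\frac{r^2}{r_\Lambda^2}\,.
\end{equation}
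The last factor is the value for homogeneous DE. For $w<-1$, the exponent $3(1+w)$ is replaced by $3-k/(k-2)$. For time-dependent DE, equation~\eqref{eq:timeavg} gives the corresponding bound on time averages. If $w\ge-1$ and equation~\eqref{eq:sds} holds at even one radius $r\le R$, then
\begin{equation}\label{eq:ro}
\left(\frac{r_{\rm o}}{r_\Lambda}\right)^{k-1}\ge\frac1{b(R)}\left(\frac{r_\Lambda}{R}\right)^{q}.
\end{equation}

These limits are attained by an exact solution of the Einstein equation. Take a flat RW universe containing dust of density $\rho_{\rm m}$ and DE with constant $w$. Remove a comoving ball of radius $R(t)$ and insert the SdS$_w$ metric with central mass $M$. In appendix~\ref{App:B}, we show that the two regions join without a surface layer, at all times, provided that
\begin{equation}\label{eq:match}
M=\frac{4\pi}3\,\rho_{\rm m}R^3\,,\qquad r_{\rm o}^{1-k}R^k=\frac{4\pi}3\,\rho_wR^3\,.
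\end{equation}
The second relation is equality in~\eqref{eq:ro} with $b=1$. Inside the ball,
\begin{equation}\label{eq:cheese}
\Delta_wV^2=-|3w+1|\,\frac{\rho_w}{\rho_{\rm m}}\,\frac Mr\left(\frac rR\right)^{-3w},\qquad R=\left(\frac{3M}{4\pi\rho_{\rm m}}\right)^{1/3}.
\end{equation}
In this solution, the local and cosmological values of $w$ agree and no free length remains. For $w\neq-1$, the choice $r_{\rm o}=r_\Lambda$ would require $R=r_\Lambda$, which exceeds the Hubble radius.

\section{Data and limits}

We perform no new fit. All numbers below come from inserting published values into the formulae above.

\subsection{Benchmark}

Following~\cite{ZZ}, we adopt $r_\Lambda=7.71\times10^6$~kpc. The main fit of that paper has $r_{\rm o}=r_\Lambda$ and $w=-0.82$. We also consider the two ends of its scan over $r_{\rm o}$, namely $(r_{\rm o}/r_\Lambda,w)=(0.1,-0.969)$ and $(10,-0.725)$. At $r=200$~kpc, all three give
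\begin{equation}\label{eq:needed}
|\Delta_wV^2|^{1/2}\simeq160\hbox{--}170~{\rm km/s}\,.
\end{equation}
We use this value at this radius only, and do not assume that equation~\eqref{eq:sds} holds anywhere else.

We quote the limits for $\epsilon=0$ and stationary DE. A value as large as $\epsilon=10^{-3}$ would change them by at most about $5\%$. Time dependence enters through the factor in equation~\eqref{eq:timeavg}.

\subsection{The Local Group}

The Hubble flow around the LG has been brought to rest at a radius of $0.96\pm0.03$~Mpc~\cite{Kara}. We therefore take as an observational input that the net force, averaged over time and over a sphere of radius $R=1$~Mpc around the MW, is not repulsive. Then $\mu(R)$ does not exceed the enclosed mass of matter.

The LG mass is estimated as $(1.9\pm0.2)\times10^{12}M_\odot$ from the Hubble flow~\cite{Kara}, and as $(3.7\pm0.5)\times10^{12}M_\odot$ from its member galaxies~\cite{BDE}. The best-fit halo of~\cite{ZZ}, which already allows for the dark force, contains $2.5\times10^{12}M_\odot$ when extended to $1$~Mpc. Allowing the same again for M31, we adopt
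\begin{equation}\label{eq:LG}
\mu(1~{\rm Mpc})\le5\times10^{12}M_\odot\,.
\end{equation}
Equation~\eqref{eq:mono} then gives, for $r\le1$~Mpc,
\begin{equation}\label{eq:LGbound}
|\Delta_wV^2(r)|\le(147~{\rm km/s})^2\left(\frac r{1~{\rm Mpc}}\right)^{\nu_0-1}.
\end{equation}
This limit scales linearly with the mass in~\eqref{eq:LG}. It does not involve the shape of the MW halo.

\section{Results and discussion}

\begin{table}
\centerline{
\begin{tabular}{|cc|cc|ccc|}
\hline
 & & \multicolumn{2}{c|}{$|\Delta_wV^2|^{1/2}$ (km/s)} & \multicolumn{3}{c|}{Minimum required by the fit}\\
$r_{\rm o}/r_\Lambda$ & $w$ & fitted & limit & $\mu(1\,{\rm Mpc})/M_\odot$ & $b(10\,{\rm Mpc})$ & $b(100\,{\rm Mpc})$\\
\hline
0.1 & $-0.969$ & 158 & 32 & $1.2\times10^{14}$ & 150 & 121\\
1 & $-0.82$ & 163 & 45 & $6.4\times10^{13}$ & 36 & 10\\
10 & $-0.725$ & 170 & 57 & $4.4\times10^{13}$ & 16 & 2.4\\
\hline
\end{tabular}}
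\caption{Three fits of~\cite{ZZ} compared with the limit~\eqref{eq:LGbound} at $r=200$~kpc. The last three columns follow from equations~\eqref{eq:mono} and~\eqref{eq:ro}. They apply to any DE that has the stated $w$ and produces the fitted force at 200~kpc.}
\label{tab:limits}
\end{table}

The results are listed in Table~\ref{tab:limits}. The fitted forces exceed the LG limit by factors of $9$ to $25$. The main fit needs a repulsive mass of at least $6.4\times10^{13}M_\odot$ within $1$~Mpc, and lowering $w$ by its quoted error only reduces this to $5.0\times10^{13}M_\odot$. Independently of the LG, that fit needs ten times the cosmological DE density on average within $100$~Mpc.

One might hope to keep the SdS$_w$ profile inside the galaxy and cut it off outside. Equation~\eqref{eq:main} rules this out. For $w>-1$, the SdS$_w$ profile already has the slowest possible growth of $\mu$, so any other continuation increases the repulsion at large radii.

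Changing $w$ does not help either. For $-4/3\le w\le-2/3$ we have $\nu_0\ge2$, and equation~\eqref{eq:LGbound} gives
\begin{equation}
|\Delta_wV^2(200~{\rm kpc})|\le(66~{\rm km/s})^2\,.
\end{equation}
This is about one sixth of the fitted value. If $w$ varies arbitrarily between $-1$ and $-2/3$, equation~\eqref{eq:variable} gives $(93~{\rm km/s})^2$, which is still well below~\eqref{eq:needed}. Under our assumptions, a drop of the fitted size must have another origin, such as the halo profile or the orbits of the tracers.

The exact solution indicates the size of a consistent signal. For $M=10^{12}M_\odot$ and $\rho_w/\rho_{\rm m}=0.685/0.315$~\cite{Planck}, equation~\eqref{eq:match} gives $R\simeq1.8$~Mpc. With $w=-0.82$, we obtain $r_{\rm o}\simeq22\,r_\Lambda$ and $|\Delta_wV^2|\simeq(17~{\rm km/s})^2$ at $200$~kpc. This is $3.3$ times the homogeneous value, and it lowers a rotation velocity of $180$~km/s by about $0.5\%$.

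Even a detection would not fix $w$. The fitted profile has $\nu=2.46$. By equation~\eqref{eq:identified}, it is reproduced exactly for every $w$ from $-0.82$ up to $-1/3$, and for every $w$ below about $-1.12$. The value returned by an SdS$_w$ fit is one endpoint of this set. To go further, one must know the stress anisotropy or the DE density by other means.

Our results do not cover modified gravity, DE that exchanges momentum with matter, or DE whose null energy takes both signs in the region considered. Nor do the bounds above cover clumps in which the local $w$ rises above $-1/3$. If such clumps are a perfect fluid at rest, however, equation~\eqref{eq:virial} with $\pi=\beta=0$ shows that the mean pressure in $B_r$ is independent of $r$. The null energy condition gives $-(\rho+3p)\le-2p$, so the repulsion is at most that of a CC with the same pressure. Finally, the sources~\eqref{eq:construct} and~\eqref{eq:match} show that the limits are optimal under (A1)--(A3). We have not studied their stability, and a particular field theory may allow less.

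\section{Conclusions}

We have determined the dark forces that are compatible with a given EoS parameter, without prescribing the stress or the symmetry of DE.

First, we derived the scaling law~\eqref{eq:main}. It holds for time-dependent DE in a curved spacetime, and bounds the repulsive mass at one radius in terms of that at a larger radius.

Second, in the stationary weak-field limit, we found the exact range of force profiles and identified SdS$_w$ as one of its ends. Equation~\eqref{eq:identified} then gives all the information about $w$ that a force profile contains.

Third, we bounded the amplitude of the force by the cosmological density. The bound is attained by an SdS$_w$ region in a RW universe, where $r_{\rm o}$ is fixed by the galactic mass.

Finally, we applied these results to the MW. Given the LG input~\eqref{eq:LG}, the force behind the value $w=-0.82\pm0.01$ is too large by about an order of magnitude, and no rearrangement of DE obeying (A1)--(A3) with that $w$ can supply it.

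\appendix

\section{The virial identity}\label{App:A}

Let $\phi(s)$ be smooth and vanish for $s\ge R$. Set $Y=\phi(\sigma)X$ in $U_R$ and $Y=0$ elsewhere. The definitions in section~\ref{law} give
\begin{equation}
\nabla_\mu\sigma=|D\sigma|\,(e_\mu+\beta\,u_\mu)\,,\qquad X=\frac{\sigma\,e}{|D\sigma|}\,,
\end{equation}
and hence
\begin{equation}
\nabla_\mu Y_\nu=\phi\,\nabla_\mu X_\nu+\sigma\phi'\,(e_\mu+\beta\,u_\mu)\,e_\nu\,.
\end{equation}
This is bounded. The field $Y$ is also continuous at the two tips of $U_R$, where $X\to0$. So $Y$ is Lipschitz with compact support, and by mollification it may be used as a test field in (A1). With $T(u,e)=-j\cdot e$ and $T(e,e)=P(e,e)-\rho$, we obtain
\begin{equation}\label{eq:weak}
0=\int\Big\{\phi(\sigma)\,T^{\mu\nu}\nabla_\mu X_\nu-\sigma\phi'(\sigma)\big[\rho-P(e,e)+\beta\,j\cdot e\big]\Big\}\,{\rm d}^4V.
\end{equation}
Define
\begin{equation}
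Q(s)=-\int_{U_s}T^{\mu\nu}\nabla_\mu X_\nu\,{\rm d}^4V,\qquad Z(s)=\int_{U_s}\big[\rho-P(e,e)+\beta\,j\cdot e\big]{\rm d}^4V.
\end{equation}
By the coarea formula, these functions and $E$ are absolutely continuous, and they vanish at $s=0$. Equation~\eqref{eq:weak} becomes
\begin{equation}
0=-\int_0^R\big(\phi\,Q'+s\,\phi'Z'\big)\,{\rm d}s=\int_0^R\phi'\,\big(Q-sZ'\big)\,{\rm d}s\,.
\end{equation}
As $\phi'$ can be any smooth function with compact support in $(0,R)$, we have $Q=sZ'$ almost everywhere. This is equation~\eqref{eq:virial}.

\section{Junction conditions}\label{App:B}

The SdS$_w$ metric is
\begin{equation}
{\rm d}s^2=-f\,{\rm d}\tilde t^{\,2}+\frac{{\rm d}r^2}f+r^2{\rm d}\Omega^2\,,\qquad f=1-\frac{2M}r-2\,r_{\rm o}^{1-k}r^{k-1}\,,
\end{equation}
and its source has
\begin{equation}
\rho=-p_r=\frac{k}{4\pi}\,r_{\rm o}^{1-k}\,r^{k-3}\,,\qquad p_t=-\frac{k-1}2\,\rho\,.
\end{equation}
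These values are invariant under radial boosts, so $p=w\rho$ for every radially moving observer.

Let the boundary be $r=R(t)\propto a(t)$, where $t$ is its proper time and $0<HR<1$. Both sides induce the metric $-{\rm d}t^2+R^2{\rm d}\Omega^2$. With $W=(f+\dot R^2)^{1/2}$, the angular and temporal components of the extrinsic curvature are $W/R$ and $\dot W/\dot R$ on the inner side. On the RW side they are $1/R$ and $0$. There is thus no surface layer if $W\equiv1$, that is, if
\begin{equation}
H^2=\frac{2M}{R^3}+2\,r_{\rm o}^{1-k}R^{k-3}\,.
\end{equation}
Under~\eqref{eq:match}, this is the Friedmann equation $H^2=8\pi(\rho_{\rm m}+\rho_w)/3$. Since $\rho_{\rm m}\propto a^{-3}$ and $\rho_w\propto a^{k-3}$, the relations~\eqref{eq:match} hold at all times if they hold at one time.

DE is also conserved by itself across the boundary. Let $n$ be the unit normal. On the inner side, $T^{\mu\nu}n_\nu=-\rho\,n^\mu$, and $\rho=k\rho_w/3=-w\rho_w$ by~\eqref{eq:match}. On the outer side, $T^{\mu\nu}n_\nu=w\rho_w\,n^\mu$. The two fluxes agree.

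\section{The force at individual points}\label{App:C}

Take stationary DE in the weak-field limit, with $-1<w<-2/3$, so that $2<k<3$. The DE outside $B_R$ produces only a source-free field in $B_R$. The DE inside produces
\begin{equation}
\vec F(\vec x)=\int\frac{\vec x-\vec y}{|\vec x-\vec y|^3}\,{\rm d}m(\vec y)\,,
\end{equation}
where ${\rm d}m=(k-1)\rho\,{\rm d}^3y$ in $B_R$ and vanishes elsewhere. Let $d=|\vec x|<R$ and $A=\mu(R)/(R-d)^k$.

The scaling law applies about any center $\vec z$. For $|\vec z|\le d$, it shows that the ball of radius $s\le R-d$ around $\vec z$ has $m\le As^k$. For larger $s$ the same bound is trivial. Integration by parts then gives
\begin{equation}
\int_{|\vec y-\vec z|<s}\frac{{\rm d}m}{|\vec y-\vec z|^2}\le\frac{k\,A\,s^{k-2}}{k-2}\,,\qquad\int_{|\vec y|\ge s}\frac{{\rm d}m}{|\vec y|^3}\le\frac{3A\,s^{k-3}}{3-k}\,.
\end{equation}
We split $\vec F(\vec x)-\vec F(0)$ at $|\vec y|=2d$. In the inner part, we use the first estimate with $(\vec z,s)=(0,2d)$ and $(\vec x,3d)$. In the outer part, the two kernels differ by at most $16d/|\vec y|^3$, and we use the second estimate with $s=2d$. The result is
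\begin{equation}
|\vec F(\vec x)-\vec F(0)|\le\left(\frac{5k}{k-2}+\frac{48}{3-k}\right)A\,|\vec x|^{-3w-2}\,.
\end{equation}
The SdS$_w$ power of the radius therefore bounds the relative force in every direction. The constant is not optimal, and we have not used it in Table~\ref{tab:limits}.

\section{Methodologies}\label{App:D}

(i) Testing a divergence-free tensor against a dilation is the standard route to monotonicity formulae for minimal surfaces~\cite{Allard} and Yang-Mills fields~\cite{Price}. The closest version known to us concerns the generalized varifolds of Ambrosio and Soner~\cite{AS}, which are matrix-valued and have bounded eigenvalues and trace. The stationary inequality $\nu\ge k$ is that argument applied to $-S/\rho$. What we add is the Lorentzian form~\eqref{eq:main}, in which the regions $U_s$ and the null energy condition absorb the energy flux exactly. We also add the two-sided range with its converse, and the consequences for DE.

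(ii) The construction in appendix~\ref{App:B} follows Einstein and Straus~\cite{ES}. Junctions of this kind for other static metrics are known, for example~\cite{LMYZ}, and Faraoni and Atieh~\cite{FA} observed that radial geodesics of the Kiselev metric obey a Friedmann equation with the same $w$. We claim no novelty for the technique. Its role here is to show that equation~\eqref{eq:enhance} is optimal.

(iii) References~\cite{HoHsu,SPARC,BDE} bound a homogeneous CC, and~\cite{MSS} treats a light scalar field by matched asymptotic expansions in spherical symmetry. References~\cite{Visser,Boonserm} analyze the stress of the Kiselev family. Our limits apply to every source obeying (A1)--(A3), including the anisotropic ones for which those results give no bound on the force.

\end{document}
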